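\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\noindent
{\LARGE\textbf{Components of spaces of surface group representations and
twists along simple closed curves}\par}

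\vspace{3mm}
\noindent\hrulefill

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} We prove an earthquake theorem for representations of the
fundamental group of a closed surface of genus $g\geq3$ in an arbitrary real
semisimple Lie group. Two Zariski dense representations, with regular holonomy
along the $2g+1$ Humphries curves, lie in the same connected component if and
only if finitely many twists along these curves carry one to the other. For
$\PU(p,q)$, and for all groups of type $A$, any two irreducible representations
in a component are related by finitely many bendings. Thus the topological
invariants of a flat $\PU(p,q)$-bundle classify irreducible representations up
to bending. The first statement fails in genus two. The proof combines the
local structure of moduli spaces of Higgs bundles with a general position
theorem for the maximal tori attached to disjoint curves.

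\vspace{3mm}
\noindent
\textbf{R\'esum\'e.} En genre $g\geq3$, deux repr\'esentations Zariski denses et
r\'eguli\`eres d'un groupe de surface dans un groupe de Lie r\'eel semi-simple
sont dans la m\^eme composante connexe si et seulement si elles se d\'eduisent
l'une de l'autre par un nombre fini de twists le long des courbes de Humphries.
En type $A$, deux repr\'esentations irr\'eductibles d'une m\^eme composante sont
toujours reli\'ees par un nombre fini de pliages.

\noindent\hrulefill

\subsubsection*{1. Introduction}

Let $\pi$ be the fundamental group of a closed oriented surface $X$ of genus
$g$, and let $G$ be a connected real semisimple Lie group with finite centre and
Lie algebra $\mf g$. We write
\[
  \M_G=\Hom^+(\pi,G)/G
\]
for the space of conjugacy classes of reductive representations. Its connected
components have been counted for many groups, starting with Goldman \cite{Go88}
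and Hitchin \cite{Hi}. For $\PU(p,q)$ the count was announced by Bradlow,
Garc\'{\i}a-Prada and Gothen \cite{BGG1} and carried out in \cite{BGG2,BGGH}.
Counts made with Higgs bundles give no explicit way of passing from one
representation in a component to another. Our aim is to show that, for every
$G$, a single elementary operation suffices.

The model is Teichm\"uller space, where one has Thurston's earthquake theorem
\cite{Th} and Wolpert's theorem that twists span the tangent space \cite{Wo}.
Earlier work in this direction includes that of Goldman and Xia \cite{GX} on
$\mathrm{SU}(2)$, of Pickrell and Xia \cite{PX} on compact groups (up to sets of
measure zero), and of An, Du, Guo, Wang and Xie \cite{ADGWX} on
$\mathrm{SL}(2,\CC)$. Closest to us are Audibert and Zshornack \cite{AZ}. Using
a theorem of Bridgeman, Canary and Labourie \cite{BCL}, they show that for
$g\geq3$ twists act transitively on the Hitchin components of
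$\mathrm{SL}(n,\RR)$, $\mathrm{Sp}(2n,\RR)$ and $G_2$, and they ask about other
groups and other components.

Some definitions are needed first. Let $\GG$ be the adjoint group of
$\mf g_\CC$. We regard representations in $G$ as representations in $\GG$ by
means of $\Ad$. A representation is \emph{irreducible} if its image lies in no
proper parabolic subgroup of $\GG$. It is \emph{non-degenerate} if its image
lies in no proper connected algebraic subgroup of $\GG$ containing a maximal
torus. Zariski dense representations are non-degenerate, and non-degenerate ones
are irreducible. We say that $G$ is \emph{of type $A$} if $\GG$ is a product of
groups $\mathrm{PGL}(n,\CC)$. In that case non-degenerate and irreducible mean
the same thing.

By a \emph{curve} we always mean a non-separating simple closed curve. Given a
curve $\gamma$, choose standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$ with
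$a_1$ representing $\gamma$. If $c$ commutes with $\rho(a_1)$, we obtain a new
representation $\rho_c$ by setting
\[
  \rho_c(b_1)=\rho(b_1)\,c
\]
and leaving the other generators alone. For representations in $G$ we take
$c=\exp\xi$, with $\xi\in\mf g$ fixed by $\Ad\rho(a_1)$, and call $\rho_c$ a
\emph{bending} of $\rho$ along $\gamma$ (cf.\ \cite{JM}). Now let $f$ be a
polynomial class function on $\GG$ which is real on $G$, and let
$F\colon\GG\to\mf g_\CC$ be its gradient for the Killing form. Bending with
$\xi=tF(\rho(a_1))$ is Goldman's \emph{twist flow}. It covers the Hamiltonian
flow of $f(\rho(\gamma))$ \cite{Go86}.

Finally, view $X$ as the double of a disc with $g$ holes in a horizontal row.
Let $A_i$ be the boundary of the $i$th hole, $B_i$ the double of the segment
joining holes $i$ and $i+1$, and $C_i$ the double of the vertical segment going
up from hole $i$ to the outer boundary. The \emph{Humphries curves} are the
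$2g+1$ curves $A_1,\dots,A_g$, $B_1,\dots,B_{g-1}$, $C_1,C_2$. We call $\rho$
\emph{regular} if, for each Humphries curve $\gamma$, the centralizer of
$\rho(\gamma)$ in $\GG$ is a maximal torus. Our main results are as follows.

\begin{theorem}\label{thm:main}
Let $g\geq3$. Two regular non-degenerate representations of $\pi$ in $G$ lie in
the same connected component of $\M_G$ if and only if, up to conjugation, one is
obtained from the other by finitely many twist flows along the Humphries curves.
Such representations form a dense open subset of every component which contains
an irreducible representation.
\end{theorem}

\begin{theorem}\label{thm:typeA}
Let $g\geq3$ and let $G$ be of type $A$. Two irreducible representations of
$\pi$ in $G$ lie in the same connected component of $\M_G$ if and only if, up to
conjugation, one is obtained from the other by finitely many bendings.
\end{theorem}

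Representations in $\PU(p,q)$ have the topological invariant
$(d_V,d_W)\in\mathbf Z^2/\mathbf Z(p,q)$ of \cite{BGG1,BGG2}, whose level sets
are connected \cite{BGG2,BGGH}. Hence we obtain:

\begin{corollary}
For $g\geq3$, two irreducible representations in $\PU(p,q)$ are related by
bendings and conjugation if and only if they have the same invariant
$(d_V,d_W)$.
\end{corollary}

Theorem \ref{thm:main} is false in genus two, and it is false if either
hypothesis on the representations is omitted (Remark \ref{rem:sharp}). We do not
know whether, outside type $A$, allowing all bendings makes regularity
unnecessary. Except in Remark \ref{rem:sharp}, we assume from now on that
$g\geq3$.

\subsubsection*{2. Proof of Theorem \ref{thm:main}}

There are two ingredients. Higgs bundles show that the irreducible part of a
component is connected. A study of invariant subvarieties then shows that the
twist flows satisfy H\"ormander's bracket condition outside codimension two.

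The first ingredient is a dimension count on the quadratic cone, in the spirit
of Simpson \cite{Si}. The separate treatment of the centre of the centralizer is
as in Kim and Pansu \cite{KP}.

\begin{lemma}\label{lem:higgs}
In each connected component of $\M_G$, the set of irreducible representations is
either empty, or connected and dense.
\end{lemma}

\begin{proof}
Fix a complex structure on $X$, with canonical bundle $K$. Then $\M_G$ is
homeomorphic to the moduli space of poly-stable $G$-Higgs bundles $(E,\Phi)$
\cite{GGM}. This is a complex space, in which the reducible representations form
a closed analytic subset. So it is enough to show that it is locally
irreducible.

Let $\mf g_\CC=\mf g_+\oplus\mf g_-$ be the complexified Cartan decomposition,
and consider the complexes
\[
  C^\bullet_\pm\colon E(\mf g_\pm)\xrightarrow{\ad(\Phi)}E(\mf g_\mp)\otimes K .
\]
Put $\mf z_\pm=\HH^0(C^\bullet_\pm)$, so that $\HH^2(C^\bullet_+)=\mf z_-^*$.
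Near $(E,\Phi)$ the moduli space is isomorphic to
$\kappa^{-1}(0)/\!\!/\Aut(E,\Phi)$. Here the Kuranishi map
$\kappa\colon\HH^1(C^\bullet_+)\to\mf z_-^*$ is the sum of
$\mu(x)=\frac12[x,x]$ and terms of higher order (see \cite{GGM,ABCGGO}). We
shall show that $\mu^{-1}(0)$ is irreducible and that $d\mu$ is surjective at
its general point. Then $\mu^{-1}(0)$ is an integral complete intersection, and
so it is the tangent cone of $\kappa^{-1}(0)$. The local ring of
$\kappa^{-1}(0)$ is therefore a domain, and so is that of the quotient.

By poly-stability $\mf z=\mf z_+\oplus\mf z_-$ is the centralizer in
$\mf g_\CC$ of a reductive subgroup. Write $\mf z=\mf c\oplus\mf s$, with
$\mf c$ central and $\mf s$ semisimple. There is an orthogonal splitting of
Higgs bundles $E(\mf g_\CC)=(\mf z\otimes\mathcal O)\oplus E'$. Hence
\[
  \HH^1(C^\bullet_+)=\bigl(\mf s_+\otimes H^1(\mathcal O)\bigr)\oplus
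  \bigl(\mf s_-\otimes H^0(K)\bigr)\oplus Y,
\]
where $Y$ is the contribution of $\mf c$ and $E'$. In dual bases of
$H^1(\mathcal O)$ and $H^0(K)$, the equation $\mu=0$ becomes
\begin{equation}\label{eq:cone}
  \sum_{j=1}^g[u_j,v_j]+\mu_{\mf s}(y)=0,\qquad \mu_{\mf c}(y)=0,
\end{equation}
with $u\in\mf s_+^g$, $v\in\mf s_-^g$ and $y\in Y$.

Consider the second equation. Decompose $E'=\bigoplus E'_\chi$ into weight
bundles for $\mf c_-$. The weights span $\mf c_-^*$, because $\mf g$ is
semisimple. The Cartan involution exchanges $E'_\chi$ and $E'_{-\chi}$, which
are dual to each other. So each pair $\pm\chi\neq0$ contributes to $Y$ a summand
$Y_\chi\cong\HH^1(E'_\chi\to E'_\chi\otimes K)$, of dimension at least
$2g-2\geq4$. Serre duality gives $Y_\chi$ a non-degenerate quadratic form
$q_\chi$, and $\mu_{\mf c}(y)=\sum q_\chi(y_\chi)\chi$. The map $(q_\chi)$ is
flat, with irreducible and generically smooth fibres, and
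$Y_0=\mu_{\mf c}^{-1}(0)$ is the preimage of a linear subspace. Thus $Y_0$ is
irreducible and $d\mu_{\mf c}$ is surjective at its general point.

The first equation is affine in $u$. Its corank $k(v)$ is the dimension of the
common centralizer of the $v_j$ in $\mf s_-$. We claim that
\begin{equation}\label{eq:codim}
  \codim\{v\in\mf s_-^g: k(v)=k\}>k\qquad\text{for }k\geq1 .
\end{equation}
Granting this, the solutions of \eqref{eq:cone} with $k(v)\geq1$ have less than
the expected dimension, so they contain no component. Those with $k(v)=0$ form
an affine bundle over an open subset of $\mf s_-^g\times Y_0$, and we are done.

To prove \eqref{eq:codim} we may assume that $(\mf s,\mf s_+)$ is an irreducible
symmetric pair, of rank $r\geq1$. We use the following facts \cite{KR}. The
isotropy orbit $O_\xi$ of $\xi\in\mf s_-$ has half the dimension of its adjoint
orbit, and its codimension is the dimension of the centralizer of $\xi$ in
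$\mf s_-$. Each fibre of the quotient map $\mf s_-\to\CC^r$ contains finitely
many orbits. It follows that $k(v)=k$ confines each $v_j$ to a set of
codimension at least $k-r$. So the codimension in \eqref{eq:codim} is at least
$g(k-r)$, which exceeds $k$ if $k\geq2r$.

On the other hand, suppose that the $v_j$ commute with some $\xi\neq0$ in
$\mf s_-$. We may take $\xi$ nilpotent or semisimple. In the second case,
enlarging its centralizer, we may take $\xi$ on a line which is an intersection
of restricted root hyperplanes. So $\xi$ can be chosen in one of finitely many
orbits, and the codimension is at least $(g-1)\min\dim O_\xi$. A non-zero
adjoint orbit of a simple Lie algebra has dimension at least twice the rank, so
$\dim O_\xi\geq r$. The codimension is thus at least $2r$, which settles the
case $k<2r$.
\end{proof}

For the second ingredient we work in the complex variety $R=\Hom(\pi,\GG)$. Here
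we allow complex class functions and complex times, so the twist flows are the
flows of algebraic vector fields. The irreducible representations form a smooth
Zariski open subset $R^{\mathrm{irr}}$, of dimension $(2g-1)\dim\GG$
\cite{Go84}. Let $U\subset R^{\mathrm{irr}}$ be the set of non-degenerate
representations. If $\rho(\gamma)$ is regular semisimple, it lies in a unique
maximal torus. We call $\rho_c$ a \emph{torus bending} when $c$ belongs to this
torus.

\begin{lemma}\label{lem:U}
The set $R^{\mathrm{irr}}\setminus U$ is Zariski closed in $R^{\mathrm{irr}}$,
of codimension at least two. Twist flows and torus bendings preserve $U$.
\end{lemma}

\begin{proof}
There are finitely many conjugacy classes of proper connected subgroups $H$ of
maximal rank. If $H$ contains the image of an irreducible representation, then
it is semisimple. The irreducible representations with image in $H$ then form a
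manifold of dimension $(2g-1)\dim H$, so their conjugates have codimension at
least $(2g-2)\codim H$. They form a closed subset of $R^{\mathrm{irr}}$, because
$H^{2g}/\!\!/H\to\GG^{2g}/\!\!/\GG$ is finite \cite{Vi} and irreducible
representations are stable points.

If $x\in H$ is regular semisimple in $\GG$, its maximal torus lies in $H$. Such
$x$ are dense in $H$, so $F(H)\subset\mathrm{Lie}\,H$. Hence both operations,
and their inverses, preserve $\Hom(\pi,H)$.
\end{proof}

Let $\Aut^+(\pi)$ be the group of orientation preserving automorphisms of $\pi$.
We call an irreducible closed subvariety $Z\subset U$ \emph{admissible} if
\begin{itemize}
\item $Z$ is invariant under conjugation and under $\Aut^+(\pi)$;
\item for each curve $\gamma$ and general $\rho\in Z$, the element
  $\rho(\gamma)$ is regular semisimple and all torus bendings of $\rho$ along
  $\gamma$ lie in $Z$.
\end{itemize}
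By continuity, $Z$ then contains all torus bendings of all of its points. As
usual, \emph{very general} means outside a countable union of proper closed
subvarieties. Theorem \ref{thm:main} is a consequence of the next result, which
we prove in Section 3.

\begin{theorem}\label{thm:span}
Let $\rho$ be a very general point of an admissible variety $Z$. Then, for every
curve $\gamma$, the element $\rho(\gamma)$ generates a Zariski dense subgroup of
a maximal torus. Moreover the infinitesimal torus bendings along all curves,
together with the infinitesimal conjugations, span $T_\rho U$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\LL$ be the Lie algebra of vector fields on $U$ generated by the
infinitesimal conjugations and the twist fields of the Humphries curves. The set
\[
  D=\{\rho\in U:\LL_\rho\neq T_\rho U\}
\]
is Zariski closed. Since the generators are analytic, their flows preserve the
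family of subspaces $\LL_\rho$ \cite{Na}. They therefore preserve $D$ and each
of its irreducible components.

We claim that $D$ contains no regular representation. Suppose that a component
$Z$ of $D$ does, and let $\gamma$ be a Humphries curve. At a regular $\rho$ the
gradients $F(\rho(\gamma))$ span the Lie algebra of the centralizer of
$\rho(\gamma)$. So every torus bending along $\gamma$ is a composition of twist
flows, and it stays in $Z$ if $\rho\in Z$. The Dehn twist about $\gamma$ is the
torus bending with $c=\rho(\gamma)$. Near a regular point it is thus a
composition of twist flows whose times depend holomorphically on $\rho$. Hence
it preserves $Z$, and its differential at a regular point preserves the
subspaces $\LL_\rho$. Inner automorphisms have the same two properties. Together
with these Dehn twists they generate $\Aut^+(\pi)$ \cite{Hu}, so $Z$ is
admissible.

For very general $\rho\in Z$, the whole $\Aut^+(\pi)$-orbit of $\rho$ is
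regular. Since all curves are equivalent under $\Aut^+(\pi)$, the space
$\LL_\rho$ contains the infinitesimal torus bendings along all curves. Theorem
\ref{thm:span} gives $\LL_\rho=T_\rho U$, a contradiction.

Next we claim that $\codim D\geq2$. Choose standard generators such that $a_1$
and $b_1$ represent two Humphries curves which meet. The product of $g-1\geq2$
commutators is a flat morphism $\GG^{2g-2}\to\GG$ (see \cite{Li} and the
introduction of \cite{LL}). So all fibres of
\[
  \mathrm{pr}\colon R\to\GG^2,\qquad \rho\mapsto(\rho(a_1),\rho(b_1)),
\]
have dimension $(2g-3)\dim\GG$. In particular, regular representations are dense
in $U$. Let $Z$ be a component of $D$ of codimension at most one. By the first
claim we can choose $a_1$ so that $\rho(a_1)$ lies in a fixed proper closed
subset of $\GG$ for all $\rho\in Z$. Counting dimensions, the closure of
$\mathrm{pr}(Z)$ is $S\times\GG$ for some hypersurface $S$. Invariance under the
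twist flows along $b_1$ gives $Sy\subset S$ for general $y\in\GG$, which is
absurd.

Now take a component of $\M_G$ containing an irreducible representation. By
Lemma \ref{lem:higgs} and the connectedness of $G$, its irreducible
representations form a connected manifold in $\Hom(\pi,G)$. This manifold is
locally isomorphic to the real locus of $R^{\mathrm{irr}}$. Remove from it the
preimages of $R^{\mathrm{irr}}\setminus U$ and of $D$, which have real
codimension at least two. What remains is a connected manifold, in which the
regular non-degenerate representations of the component form a dense open
subset. On it the real twist fields and the conjugations satisfy the bracket
condition, since the Lie algebra they generate spans $\LL$ over $\CC$. By the
Chow--Rashevskii theorem it lies in a single orbit of their flows. The converse
is clear, because the flows are continuous.
\end{proof}

\begin{remark}\label{rem:sharp}
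Non-degeneracy cannot be omitted, by Lemma \ref{lem:U}. Nor can regularity: a
representation onto the Klein four-group in $\PU(2)$ is irreducible, and it is
fixed by all twist flows.

The theorem also fails for $g=2$, even if all simple closed curves are allowed.
Take $G=\mathrm{PSp}(4,\RR)$, whose class functions satisfy $f(x)=f(x^{-1})$.
The hyperelliptic involution $\iota$ fixes every unoriented simple closed curve
and acts symplectically, so it commutes with all twist flows. The flows
therefore preserve the fixed locus of $\iota$ in the Hitchin component
$H^0(K^2)\oplus H^0(K^4)$, and this locus has complex dimension $3+5<3+7$. The
origin is regular and non-degenerate, and so are the nearby points which $\iota$
does not fix.
\end{remark}

\begin{remark}
The approximation argument of \cite{AZ} now applies to every group. Let $G$ be
the identity component of the real points of a semisimple group over $\QQ$. If a
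component of $\M_G$ contains one regular non-degenerate rational representation,
then rational representations are dense in it. Indeed, rational points are dense
in the real points of a connected linear $\QQ$-group, and in particular of a
$\QQ$-torus. So the closure of the set of regular non-degenerate rational
representations is invariant under conjugation and under the flows of Theorem
\ref{thm:main}.
\end{remark}

\subsubsection*{3. Proof of Theorem \ref{thm:span}}

Give $X$ a hyperbolic metric. A \emph{line} is a lift $\ell$ of a geodesic curve
to the universal cover, and $x_\ell\in\pi$ denotes a generator of its
stabilizer. The elements $x_\ell$ generate $\pi$. Take disjoint curves
$\gamma_1,\dots,\gamma_k$ whose union has connected complement. Take also an
embedded arc from $\gamma_1$ to $\gamma_k$ which meets each of them once,
transversally and in order. A lift of the arc meets lines $\ell_1,\dots,\ell_k$
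above these curves. We call $(\ell_1,\dots,\ell_k)$ a \emph{pair} if $k=2$ and a
\emph{chain} if $k=3$.

Any two lines of a chain form a pair. The group $\Aut^+(\pi)$ is transitive on
ordered pairs, by the classification of surfaces. Chains exist because $g\geq3$,
so every pair extends to a chain. Given a chain, bending along $\gamma_2$ by an
element $c$ commuting with $\rho(x_{\ell_2})$ has, up to conjugation, the effect
\begin{equation}\label{eq:bend}
  \rho_c(x_{\ell_1})=\rho(x_{\ell_1}),\qquad
  \rho_c(x_{\ell_3})=c\,\rho(x_{\ell_3})\,c^{-1}.
\end{equation}
The idea of the proof is this. By \eqref{eq:bend}, the pair $(\ell_1,\ell_3)$ is
at least as generic as $(\ell_1,\ell_2)$ and $(\ell_2,\ell_3)$ combined. By
symmetry, it is no more generic than either.

\begin{lemma}\label{lem:connect}
A function on unordered pairs which is constant on the three pairs of each chain
is constant.
\end{lemma}

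\begin{proof}
We use Putman's method \cite{Pu}. The chains generate an
$\Aut^+(\pi)$-invariant equivalence relation on pairs. It suffices to find a
chain such that each member of a generating set of $\Aut^+(\pi)$ fixes one of
its three pairs.

Take the curves $C_1,C_2,C_3$ and the arc of the outer boundary of the disc
which runs from $C_1$ through $C_2$ to $C_3$. Put the base point on this arc,
between $C_2$ and $C_3$. Then $\Aut^+(\pi)$ is the mapping class group of the
pointed surface, and it is generated by the Dehn twists about the Humphries
curves \cite{Hu,Wa}. The twist about $A_2$ fixes $(\ell_1,\ell_3)$, the twist
about $A_3$ fixes $(\ell_1,\ell_2)$, and all the others fix $(\ell_2,\ell_3)$.
\end{proof}

For the rest of this section $\rho$ is a very general point of an admissible
variety $Z$, and $T_\ell$ is the maximal torus containing $\rho(x_\ell)$.

\begin{lemma}\label{lem:generate}
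For every pair $(\ell,m)$, the tori $T_\ell$ and $T_m$ generate $\GG$.
\end{lemma}

\begin{proof}
They generate a connected algebraic group $H(\ell,m)$, whose dimension is lower
semicontinuous in $\rho$. At our $\rho$ this dimension takes its maximal value
on $Z$, and that value is the same for all pairs.

Take a chain, and abbreviate $T_{\ell_i}$ to $T_i$ and $H(\ell_i,\ell_j)$ to
$H_{ij}$. Only finitely many connected subgroups contain $T_1$. So one of them,
say $H'$, equals $\langle T_1,cT_3c^{-1}\rangle$ for a Zariski dense set of
$c\in T_2$. Then $H'$ contains $cT_3c^{-1}$ for all $c\in T_2$. By
\eqref{eq:bend} and maximality, $H'=H_{13}$. The group generated by the tori
$cT_3c^{-1}$ has maximal rank, so it is the identity component of its
normalizer. It therefore contains $T_2$. Thus $H_{13}$ contains $H_{12}$ and
$H_{23}$, and the three groups are equal by dimension.

By Lemma \ref{lem:connect}, $H(\ell,m)$ does not depend on the pair. It then
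contains $\rho(\pi)$, and so it equals $\GG$ by non-degeneracy.
\end{proof}

Fix a maximal torus $T\subset\GG$, with Weyl group $W$, roots
$\Sigma=\Sigma^+\cup\Sigma^-$, root vectors $e_\beta$, simple roots $\alpha_i$,
simple reflections $s_i$ and fundamental weights $\omega_i$. Let
$\Omega=N^-TN^+$ be the big cell. For $h\in\GG$ put
\[
  P(h)=\{(u,v)\in W\times W: u^{-1}hv\in\Omega\}.
\]
We say that $h$ is \emph{in general position} if $P(h)=W\times W$.

\begin{lemma}\label{lem:match}
For every $h\in\GG$, the set $P(h)$ contains the graph of a bijection of $W$.
\end{lemma}

\begin{proof}
The translates $u\Omega$ cover $\GG$, so $P(h)$ is not empty. Let
$(u,v)\in P(h)$, and write $u^{-1}hv=n^-ln^+$ with respect to the two opposite
minimal parabolic subgroups attached to $\alpha_i$. Here $l$ lies in their
common Levi factor, which maps onto $\mathrm{PGL}(2,\CC)$. For
$a,b\in\{0,1\}$ we have
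\begin{equation}\label{eq:block}
  (us_i^a,vs_i^b)\in P(h)\iff
  \text{the $(a,b)$ entry of the image of $l$ is non-zero.}
\end{equation}
So whenever $P(h)$ meets a block $\{u,us_i\}\times\{v,vs_i\}$, it contains one
of the two diagonals of that block.

Given a probability measure on $P(h)$, spread the mass of each block evenly over
such a diagonal. This replaces both marginals by their averages under right
multiplication by $s_i$. Now choose the measure so as to minimize the sum of the
squared $\ell^2$-norms of its marginals. Both marginals are then invariant under
every $s_i$, hence uniform. Birkhoff's theorem on doubly stochastic matrices
gives the bijection.
\end{proof}

For $h=n^-tn^+\in\Omega$, let $\Theta^\pm(h)$ be the smallest subset of
$\Sigma^\pm$ which contains the roots occurring in $\log n^\pm$ and is closed
under those sums which are roots. Put $\Theta=\Theta^+\cup\Theta^-$. Call an
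element of $\Theta^\pm$ \emph{indecomposable} if it is not a sum of two elements
of $\Theta^\pm$. Such an element occurs in $\log n^\pm$. It is not a sum of more
than two elements either. Indeed, if a root $\beta$ is a sum of several
$\beta_j\in\Theta^\pm$, then $(\beta,\beta_j)>0$ for some $j$. So
$\beta-\beta_j$ is a root, and it lies in $\Theta^\pm$ by induction.

\begin{lemma}\label{lem:gauss}
Let $h_1,h_2\in\Omega$. Then $h_1ch_2\in\Omega$ for general $c\in T$, and the
general value $\Theta$ of $\Theta(h_1ch_2)$ contains $\Theta(h_1)$ and
$\Theta(h_2)$. If these three sets are equal, then
$\mf l=\mf t\oplus\bigoplus_{\beta\in\Theta}\CC e_\beta$ is a Lie subalgebra.
\end{lemma}

\begin{proof}
Write $h_j=n_j^-t_jn_j^+$ and $\log n_1^+=\sum p_\beta e_\beta$. Use the
coordinates $z_i=\alpha_i(c)^{-1}$, and write $z^\beta=\beta(c)^{-1}$. Then
\[
  h_1ch_2=n_1^-t_1c\,n_2^-\;m(z)\;t_2n_2^+,\qquad
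  m(z)=\exp\sum_\beta p_\beta z^\beta\Ad(n_2^-)^{-1}e_\beta .
\]
For small $z$ we have $m(z)\in\Omega$. Let $m^+(z)$ be its $N^+$-part. Then
$h_1ch_2\in\Omega$, with $N^+$-part $t_2^{-1}m^+(z)t_2n_2^+$. This lies in the
unipotent group $N_\Theta$ with roots $\Theta^+$. Letting $z\to0$ gives
$n_2^+\in N_\Theta$, and hence also $m^+(z)\in N_\Theta$. In particular
$\Theta^+(h_2)\subset\Theta$.

Let $\beta$ be indecomposable in $\Theta^+(h_1)$. The coefficient of $z^\beta$
in $\log m^+(z)$ is the projection to $\mf n^+$ of
$p_\beta\Ad(n_2^-)^{-1}e_\beta$. Its component of weight $\beta$ is non-zero, so
$\beta\in\Theta$. Thus $\Theta^+(h_1)\subset\Theta$. Suppose also that $\beta'$
is indecomposable in $\Theta^-(h_2)$ and that $\beta+\beta'$ is a positive root.
The component of weight $\beta+\beta'$ is then a non-zero multiple of
$[e_{\beta'},e_\beta]$, so $\beta+\beta'\in\Theta$.

Now apply the anti-automorphism of $\GG$ which fixes $T$ pointwise and exchanges
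$N^+$ and $N^-$. We find that $\Theta$ contains $\Theta^-(h_1)$ and
$\Theta^-(h_2)$, and that it contains $\beta+\beta'$ when this is a negative
root.

Assume that the three sets are equal. We show that
$[e_{\beta'},e_\beta]\in\mf l$ for all $\beta\in\Theta^+$ and
$\beta'\in\Theta^-$, by induction on the height of $\beta-\beta'$. We have just
treated the case where both are indecomposable. Otherwise we may assume, by
symmetry, that $\beta=\beta_1+\beta_2$ with $\beta_j\in\Theta^+$. Then
$[e_{\beta'},e_\beta]$ is a multiple of
\[
  [[e_{\beta'},e_{\beta_1}],e_{\beta_2}]+[e_{\beta_1},[e_{\beta'},e_{\beta_2}]].
\]
The inner brackets lie in $\mf l$ by induction. So do the outer ones: by
induction if the inner weight is negative, and because $\Theta^+$ is closed if
it is not.
\end{proof}

A \emph{frame} at a line $\ell$ is an element $k\in\GG$ with
$kTk^{-1}=T_\ell$. Modulo $T$ there are $|W|$ frames at each line. The next
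lemma is the central step.

\begin{lemma}\label{lem:general}
If $k$ and $k'$ are frames at the two lines of a pair, then $k^{-1}k'$ is in
general position.
\end{lemma}

\begin{proof}
Call $k$ and $k'$ \emph{related} if $k^{-1}k'\in\Omega$. Define
\[
  \sigma(\ell,m)=\sum\bigl(1+|\Theta(k^{-1}k')|\bigr),
\]
the sum being over related frames at $\ell$ and $m$, taken modulo $T$. This is
lower semicontinuous in $\rho$. So at our $\rho$ it takes its maximal value on
$Z$, which is the same for all ordered pairs.

Take a chain with frames $k_1,k_2,k_3$, and put $h_1=k_1^{-1}k_2$ and
$h_2=k_2^{-1}k_3$. By \eqref{eq:bend}, torus bending along $\gamma_2$ replaces
$k_1^{-1}k_3=h_1h_2$ by $h_1ch_2$, with $c\in T$ arbitrary. Each term of
$\sigma(\ell_1,\ell_3)$ is largest for general $c$, while the sum is already
maximal for $c=1$. So each term takes its general value at $c=1$. By Lemma
\ref{lem:gauss},
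\begin{equation}\label{eq:compose}
  h_1,h_2\in\Omega\ \Longrightarrow\ h_1h_2\in\Omega\ \text{ and }\
  \Theta(h_1h_2)\supset\Theta(h_1)\cup\Theta(h_2).
\end{equation}

Using Lemma \ref{lem:match}, match the frames at $\ell_2$ bijectively with
related frames at $\ell_1$, and also with related frames at $\ell_3$. Replacing
$k_2$ by its partner $k_3$ maps the terms of $\sigma(\ell_1,\ell_2)$ injectively
to terms of $\sigma(\ell_1,\ell_3)$ which are at least as large. The two sums
are equal, and therefore
\begin{equation}\label{eq:equal}
  \Theta(h_1h_2)=\Theta(h_1)\quad
  \text{if $k_1,k_2$ are related and $k_2,k_3$ are matched.}
\end{equation}
In the same way $\Theta(h_1h_2)=\Theta(h_2)$ if $k_1,k_2$ are matched and
$k_2,k_3$ are related.

Suppose that $k_2$ is matched with both $k_1$ and $k_3$. Then Lemma
\ref{lem:gauss} gives a connected subgroup with roots $\Theta(h_2)$ which
contains $T$ and $h_2$. By Lemma \ref{lem:generate} this subgroup is $\GG$.
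Hence $\Theta(h_2)=\Sigma$ for all matched $k_2,k_3$.

By \eqref{eq:compose} and \eqref{eq:equal}, it follows that
$\Theta(h_1)=\Sigma$ for all related $k_1,k_2$. In particular every simple root
occurs in the logarithm of the $N^+$-part of $h_1$. By \eqref{eq:block}, $k_1$
is then related to $k_2s_i$ for every $i$. Since each $k_1$ is related to some
frame at $\ell_2$, it is related to all of them.
\end{proof}

For $\mu,\nu\in W\omega_i$, let $\Delta_{\mu,\nu}$ be the matrix coefficient,
between the weight lines of $\nu$ and $\mu$, of the $i$th fundamental
representation of the simply connected cover of $\GG$. These are the generalized
minors of \cite{FZ}. None of them vanishes at an element in general position,
and their logarithmic derivatives descend to $\GG$.

\begin{lemma}\label{lem:minors}
Let $h$ be in general position and let $\dot h\in T_h\GG$. Suppose that there
are functions $a,b$ on $\bigcup_iW\omega_i$ such that
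$d\log\Delta_{\mu,\nu}(\dot h)=a(\mu)+b(\nu)$ for all $i$ and all
$\mu,\nu\in W\omega_i$. Then $\dot h\in\mf th+h\mf t$.
\end{lemma}

\begin{proof}
Write $\alpha_i=\sum_jC_{ji}\omega_j$. Up to signs, for all $u,v\in W$,
\[
  \Delta_{u\omega_i,v\omega_i}\Delta_{us_i\omega_i,vs_i\omega_i}
  -\Delta_{us_i\omega_i,v\omega_i}\Delta_{u\omega_i,vs_i\omega_i}
  =\prod_{j\neq i}\Delta_{u\omega_j,v\omega_j}^{-C_{ji}}
\]
by \cite[Theorem 1.17]{FZ}. The two products on the left have the same
logarithmic derivative along $\dot h$. Hence $e_a(u,i)+e_b(v,i)=0$, where
\[
  e_a(u,i)=a(u\omega_i)+a(us_i\omega_i)+\sum_{j\neq i}C_{ji}\,a(u\omega_j).
\]
So $e_a(u,i)$ does not depend on $u$. On each $W\omega_j$ we may add a constant
to $a$ and subtract it from $b$. As the Cartan matrix is invertible, we can
thereby arrange that $e_a=e_b=0$.

Define $\xi_u\in\mf t$ by $(u\omega_j)(\xi_u)=a(u\omega_j)$ for all $j$. The
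equation $e_a(u,i)=0$ says that $\xi_{us_i}=\xi_u$. Thus $a$ is evaluation at a
single $\xi\in\mf t$, and likewise $b$ is evaluation at some $\eta\in\mf t$.
Write $\dot h-\xi h-h\eta=\zeta h$. All minors are stationary along $\zeta h$,
and we must show that $\zeta=0$.

Fix $v$ and put $\mf b'=\Ad(hv)(\mf t+\mf n^+)$. Every Borel subalgebra
$\mf b\supset\mf t$ is opposite to $\mf b'$. Stationarity of the minors says
that $\zeta$ lies in the sum of their nilradicals, that is,
$\zeta\perp\mf b\cap\mf b'$. Take a minimal gallery $\mf b_0,\dots,\mf b_N$ of
Borel subalgebras containing $\mf t$, with $N=|\Sigma^+|$. Let $\beta_j$ be the
root of $\mf b_j$ which is not a root of $\mf b_{j-1}$. It is not a root of any
earlier member of the gallery.

The Cartan subalgebra $\mf b_j\cap\mf b'$ lies in only one Borel subalgebra
opposite to $\mf b'$, so it does not lie in $\mf b_{j-1}$. It therefore contains
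an element with non-zero $\beta_j$-component. Hence the spaces
$\mf b_j\cap\mf b'$ span a subspace of dimension at least $\dim\mf t+N$, which
must be $\mf b'$. So $\zeta\perp\mf b'$ for every $v$, and $\zeta=0$.
\end{proof}

The last step separates eigenvalues by means of iterated Dehn twists, a device
also used in \cite{BCL}.

\begin{proof}[Proof of Theorem \ref{thm:span}]
Take a chain, and close up its arc to a curve $\delta$ which crosses each of
$\gamma_1,\gamma_2,\gamma_3$ once. A lift of $\delta$ crosses
$\ell_1,\ell_2,\ell_3,w\ell_1$ in succession, where $w\in\pi$ represents
$\delta$. Note that $(\ell_3,w\ell_1)$ is a pair. Choose frames $k_1,k_2,k_3$,
and put $k_4=\rho(w)k_1$ and $h_j=k_j^{-1}k_{j+1}$. By Lemma \ref{lem:general}
the $h_j$ are in general position. After torus bendings along the three curves,
the holonomy of $\delta$ is conjugate to
\begin{equation}\label{eq:cycle}
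  c_1h_1c_2h_2c_3h_3,\qquad c_j\in T .
\end{equation}
Lift this to the simply connected cover. For $\mu_1,\mu_2,\mu_3\in W\omega_i$,
the coefficient of $c_1^{\mu_1}c_2^{\mu_2}c_3^{\mu_3}$ in the $i$th fundamental
character of \eqref{eq:cycle} is
\begin{equation}\label{eq:coefficient}
  \Delta_{\mu_1,\mu_2}(h_1)\,\Delta_{\mu_2,\mu_3}(h_2)\,
  \Delta_{\mu_3,\mu_1}(h_3)\neq0 .
\end{equation}
For $c_1=c_2=c_3=c$ these characters have leading monomials $c^{3\omega_i}$, so
they are algebraically independent. Thus the holonomy of $\delta$, and hence of
any curve, defines a dominant map $Z\to T/W$. This proves the first assertion.

For the second, recall that the infinitesimal bending along $\gamma$ by $\xi$ is
Poincar\'e dual to the cycle $\gamma\otimes\xi$ \cite{Go86,JM}. Let
$\theta\in Z^1(\pi,\mf g_\CC)$ pair to zero with all these cycles. We must show
that $\theta$ is a coboundary.

Consider $\tilde\rho=(1+\eps\theta)\rho\colon\pi\to\GG(\CC[\eps])$, where
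$\eps^2=0$. The hypothesis says that $\theta(x_\ell)\in\im(1-\Ad\rho(x_\ell))$
for every line $\ell$. In other words $\tilde\rho(x_\ell)$ is conjugate to
$\rho(x_\ell)$. Given a chain, write
$\tilde\rho(x_{\ell_j})=\tilde k_jt_j\tilde k_j^{-1}$, with $t_j\in T(\CC)$ and
$\tilde k_j\equiv k_j\bmod\eps$. Put $\tilde k_4=\tilde\rho(w)\tilde k_1$ and
$\tilde h_j=\tilde k_j^{-1}\tilde k_{j+1}$.

The elements $x_{\ell_1}^{n_1}x_{\ell_2}^{n_2}x_{\ell_3}^{n_3}w$ represent the
images of $\delta$ under Dehn twists, and these are curves. So the characters of
$t_1^{n_1}\tilde h_1t_2^{n_2}\tilde h_2t_3^{n_3}\tilde h_3$ have no $\eps$-term.
By the first assertion the same holds with arbitrary $c_j\in T$ in place of
$t_j^{n_j}$. Let $\lambda_j(\mu,\nu)$ be the logarithmic derivative of
$\Delta_{\mu,\nu}(\tilde h_j)$ with respect to $\eps$. Then
\eqref{eq:coefficient} gives
\begin{equation}\label{eq:additive}
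  \lambda_1(\mu_1,\mu_2)+\lambda_2(\mu_2,\mu_3)+\lambda_3(\mu_3,\mu_1)=0 .
\end{equation}
Fixing one of the three weights shows that Lemma \ref{lem:minors} applies to
each $\tilde h_j$. Thus $\tilde h_j=(1+\eps\xi_j)h_j(1+\eps\eta_j)$ with
$\xi_j,\eta_j\in\mf t$. By \eqref{eq:additive}, $\mu_2(\eta_1+\xi_2)$ is
constant on each $W\omega_i$. Its average is zero, so $\eta_1+\xi_2=0$.

Multiplying the $\tilde k_j$ on the right by elements of $1+\eps\mf t$, we can
therefore achieve $\tilde h_1=h_1$ and $\tilde h_2=h_2$. Then
$\tilde k_j=(1+\eps p)k_j$ for $j=1,2,3$, with one and the same
$p\in\mf g_\CC$. This means that
\[
  \theta(x_\ell)=p-\Ad\rho(x_\ell)\,p\qquad
  \text{for }\ell=\ell_1,\ell_2,\ell_3 .
\]
By Lemma \ref{lem:generate}, any two of these three equations determine $p$. So
$p$ is a function of the pair, and by Lemma \ref{lem:connect} it is constant.
Hence $\theta$ is a coboundary.
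\end{proof}

\subsubsection*{4. Proof of Theorem \ref{thm:typeA}}

Bendings are continuous deformations, and twist flows are bendings. In view of
Theorem \ref{thm:main}, it therefore remains to prove the following.

\begin{lemma}
If $G$ is of type $A$, every irreducible representation is related by bendings
and conjugation to a regular irreducible one.
\end{lemma}

\begin{proof}
We write the proof for $\GG=\mathrm{PGL}(V)$. For a product it applies to each
factor in turn. For a representation $\rho$ and a line $\ell$, let
$\A_\ell\subset\End(V)$ be the commutant of a lift of $\rho(x_\ell)$ to
$\mathrm{GL}(V)$. Let $\mathcal C$ be the set of irreducible representations in
$G$ which are related to the given one. Let $Z$ be an irreducible component of
its Zariski closure in $U$. Then $Z$ is invariant under conjugation.

Over the open subset of $Z$ where $\dim\A_\ell$ is minimal, the couples
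$(\rho,c)$ with $c\in\A_\ell^\times/\CC^\times$ form an irreducible variety.
Those which come from real bendings of points of $\mathcal C$ are Zariski dense
in it. So, for all these couples, $\rho_c$ lies in $Z$ whenever it lies in $U$.
This includes the Dehn twists, so $Z$ is invariant under $\Aut^+(\pi)$.

We shall show that $\rho(x_\ell)$ has distinct eigenvalues for very general
$\rho\in Z$. Then $Z$ is admissible, and by Theorem \ref{thm:span} it contains a
regular representation. Since regularity is a Zariski open condition, so does
$\mathcal C$.

There are only finitely many $\A_\ell$-submodules of $V$, and they vary
continuously as long as the Jordan type is fixed \cite{FHL}. We first prove that
\begin{equation}\label{eq:spread}
  \A_mE=V\quad\text{for every pair $(\ell,m)$ and every non-zero
  $\A_\ell$-submodule $E$.}
\end{equation}
The number $\sum_E\dim\A_mE$, summed over the $\A_\ell$-submodules, is lower
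semicontinuous where the two Jordan types are generic. So it is maximal at
$\rho$, and it is the same for all ordered pairs. Take a chain, write $\A_j$ for
$\A_{\ell_j}$, and let $E$ be an $\A_1$-submodule. By \eqref{eq:bend} and
maximality, $\dim\A_3cE=\dim\A_3E$ for $c\in\A_2$ near $1$. By finiteness,
$\A_3cE$ takes one value on a Zariski dense set of such $c$. This value contains
$cE$ for all $c\in\A_2$, and so it equals $\A_3E$. Thus $\A_2E\subset\A_3E$.
Comparing the sums gives
\[
  \A_2E=\A_3E .
\]
In particular $\A_1,\A_2$ have the same common submodules as $\A_1,\A_3$.
Reversing the chain, so have $\A_2,\A_3$. By Lemma \ref{lem:connect} these
common submodules are invariant under $\rho(\pi)$, so they are $0$ and $V$.
Since $\A_2E=\A_3E$ is one of them, \eqref{eq:spread} follows.

Now take a pair $(\ell_1,\ell_2)$, and close up its arc to a curve $\delta$
which crosses each of $\gamma_1$ and $\gamma_2$ once. A lift of $\delta$ crosses
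$\ell_1,\ell_2,w\ell_1$, where $w$ represents $\delta$. Let
$A,B\in\mathrm{GL}(V)$ lift $\rho(x_{\ell_1})$ and $\rho(w)$. Suppose that
$v\in V$ and $\varphi\in V^*$ satisfy
\[
  Av=\lambda v,\qquad\varphi A=\lambda\varphi,\qquad\varphi(v)=0 .
\]
Bending along $\delta$ replaces $A$ by $A_s=(1+sB)A$. For small $s$ this stays
in $Z$, so the Jordan type does not change. Hence $v$ extends to a family of
eigenvectors, $A_sv_s=\lambda_sv_s$. Differentiating at $s=0$ and applying
$\varphi$ gives $\varphi(Bv)=0$. This argument applies at all points of $Z$ near
$\rho$. Small bendings along $\gamma_1$ and $\gamma_2$ fix $A$ and replace $B$
by $c_1c_2B$, with $c_j\in\A_j$. Therefore
\begin{equation}\label{eq:vanish}
  \varphi(\A_1\A_2Bv)=0 .
\end{equation}

Assume that $\lambda$ is a repeated eigenvalue of $A$, and let $k$ be the size
of its largest Jordan block. Put $E=\ker(A-\lambda)\cap\im(A-\lambda)^{k-1}$,
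and define $E'\subset V^*$ in the same way from the transpose of $A$. Both are
simple $\A_1$-modules. Every $v\in E$ is killed by some non-zero
$\varphi\in E'$: if $k\geq2$ then any $\varphi$ will do, and if $k=1$ then
$\dim E'\geq2$. Since $\varphi\A_1=E'$, equation \eqref{eq:vanish} shows that
$E'$ annihilates $\A_2BE$. But $BE$ is a non-zero $\A_{w\ell_1}$-submodule and
$(w\ell_1,\ell_2)$ is a pair, so $\A_2BE=V$ by \eqref{eq:spread}. This
contradiction completes the proof.
\end{proof}

\end{document}
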